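\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Ex}{\mathsf{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

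\title{Evolution Semigroups for Flow-Plate Interactions\\ with Free Edges and Wakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study a nonlinear plate without rotational inertia, coupled to a three-dimensional potential flow of speed $U$. Chueshov, Lasiecka and Webster proved finite energy well-posedness for a clamped panel in a rigid wall and $U\ne1$. We prove it for every $U\ge0$, every bounded Lipschitz plate, and any combination of clamped, hinged and free edges.

We also treat the Kutta--Joukowsky flow conditions, whose three-dimensional theory was confined to subsonic flows and depended on an unproved trace hypothesis. For every speed and every Lipschitz planform we construct a global semigroup of solutions that satisfy a Kutta condition at the trailing edge. These solutions are unique at all speeds for rectangles aligned with the flow and for smooth convex planforms. For $U\ge1$ they are unique for every smooth planform whose boundary is tangent to the flow at finitely many points. The proof rests on (1) trace estimates that need no flow solver, and (2) a sign for the energy exchanged at an edge, valid at every Mach number.

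\smallskip\noindent{\bf Key terms:} flow-structure interaction, free plate edges, Kutta condition, supersonic flow, semigroups, well-posedness.

\smallskip\noindent{\bf MSC 2020:} 74F10, 35L50, 35Q74, 47D06, 76J20.
\end{abstract}

\section{Introduction}
\subsection{Physical Motivation}
A skin panel of an aircraft is held along its whole boundary and is surrounded by a rigid surface. Wings, fins and flags have free edges, and they shed a wake across which the pressure does not jump. The panel has a finite energy theory in both subsonic and supersonic flow \cite{W,CLW}. Free edges and three-dimensional wakes are the first two open problems listed in \cite[Section 7]{CDLW}; see also \cite{CLW2} and \cite[Section 5.1]{survey}. This paper addresses both, without damping, rotational inertia or any other smoothing of the plate.

\subsection{Notation}
Points of $\R^3_+=\{z>0\}$ are $\mathbf x=(x,y,z)$, the plane $z=0$ is identified with $\R^2$, and $\ga$ is the trace on it. The flow is directed along $e_1$, the unit vector of the $x$-axis. We write $(\cdot,\cdot)$ for the $L^2(\R^3_+)$ product, $\langle\cdot,\cdot\rangle$ for products and dualities on $\R^2$ or on the plate, and $\|\cdot\|$ for $L^2$ norms. A hat denotes the Fourier transform in $(x,y)$, with dual variable $\mu$. We put $B_r=\{\mathbf x\in\R^3_+:|\mathbf x|<r\}$.

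\subsection{PDE Description of the Model}
The plate occupies a bounded Lipschitz domain $\Om\subset\R^2$. The speed of sound is $1$, and $D=\pd_t+U\pd_x$ with $U\ge0$. The flow potential $\phi$, the acceleration potential $\psi$ and the deflection $u$ satisfy
\begin{equation}\label{sys}
\begin{cases}
D\phi=\psi,\quad D\psi=\Delta\phi&\text{in }\R^3_+,\\
u_{tt}+\Delta^2u+f(u)=\ga\psi&\text{in }\Om,\\
\pd_z\phi=u_t+Uu_x&\text{on }\Om.
\end{cases}
\end{equation}
Off the plate we impose either the rigid wall condition or the Kutta--Joukowsky condition:
\[
\text{(N)}\quad \pd_z\phi=0\ \text{ on }\R^2\setminus\Om,\qquad\qquad
\text{(KJ)}\quad \psi=0\ \text{ on }\R^2\setminus\overline\Om .
\]
Let $\Sigma$ be the set on which $\pd_z\phi$ is prescribed: $\Sigma=\R^2$ in case (N), and $\Sigma=\Om$ in case (KJ). The boundary conditions of the plate are given variationally.

\begin{assumption}\label{as}
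$W$ is a closed space with $H^2_0(\Om)\subset W\subset H^2(\Om)$. The form $a$ is symmetric and nonnegative, and $a(u,u)+\|u\|^2$ is equivalent to $\|u\|^2_{H^2}$ on $W$. The map $f:W\to L^2(\Om)$ is Lipschitz on bounded sets. Moreover $f=\Pi'+f_1$, where $\Pi\in C^1(W)$, $f_1:W\to L^2(\Om)$ is continuous, and for some $0\le c_0<1/2$
\[
\Pi(u)\ge-c_0\,a(u,u)-C,\qquad \|f_1(u)\|\le C(1+\|u\|_{H^2}).
\]
\end{assumption}

The standard form is $a(u,w)=\int_\Om\nu\Delta u\Delta w+(1-\nu)\nabla^2u:\nabla^2w$ with $0\le\nu<1$. The choice of $W$ then gives any mixture of clamped, hinged and free edges. The following forces are admissible (Section \ref{verify}).
\begin{enumerate}
\item {\sl Kirchhoff:} $f\in{\rm Lip}_{\rm loc}(\R)$ with $\liminf_{|r|\to\infty}f(r)/r>-\infty$.
\item {\sl Von Karman,} for $\Om$ smooth or a rectangle: $f(u)=-[u,v(u)+F_0]$ with $F_0\in W^{2,\infty}(\Om)$. Here $[u,w]=u_{xx}w_{yy}+u_{yy}w_{xx}-2u_{xy}w_{xy}$, and $v(u)\in H^2_0(\Om)$ solves $\Delta^2v=-[u,u]$.
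\item {\sl Berger,} for $W\subset H^1_0(\Om)$: $f(u)=(\Gamma-\kappa\|\nabla u\|^2)\Delta u$ with $\kappa\ge0$, $\Gamma\in\R$.
\end{enumerate}

\subsubsection{Edges and New Challenges}
At a free or hinged edge $u_x\mathbf 1_\Om$ may jump. It then fails to lie in $H^{1/2}(\R^2)$, so an $H^{-1/2}$ bound for $\ga\psi$ does not define the work done by the pressure. In case (KJ) the boundary condition changes type across $\pd\Om$. The flow can be singular there, and the edge can absorb or produce energy.

Call $P\in\R^2$ a \emph{leading point} if, near $P$, $\Sigma$ coincides with a Lipschitz open set $S$ such that $S+te_1\subset S$ for all $t\ge0$. Here $S$ may be unbounded, empty or all of $\R^2$. Define \emph{trailing points} in the same way with $t\le0$. Points off $\pd\Sigma$, and interior points of an edge parallel to the flow, are of both kinds. A point of neither kind is a \emph{tip}. Let $\cC_{\rm le}$ (resp.\ $\cC_{\rm tr}$) be the set of $\chi\in C_c^\infty(\R^3)$ whose support meets $\R^2$ only in leading (resp.\ trailing) points.

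The next assumption is used only for uniqueness in case (KJ).

\begin{assumption}\label{geo}
One of the following holds:
\begin{enumerate}
\item[(G1)] $\Om$ has no tips;
\item[(G2)] $U\ge1$, and $\pd\Om$ is $C^{1,1}$ and is a finite union of arcs along each of which $y$ is monotone;
\item[(G3)] $U<1$ and $\Om$ is convex.
\end{enumerate}
\end{assumption}

Rectangles and trapezoids with two sides parallel to the flow satisfy (G1). Every convex $C^{1,1}$ domain satisfies Assumption \ref{geo} for every $U$.

\subsection{Energies and State Space}
Following \cite{CLW}, we use the state $\by=(\phi,\psi;u,u_t)$ in
\[
Y=H^1(\R^3_+)\times L^2(\R^3_+)\times W\times L^2(\Om),
\]
and the energies
\[
E_{fl}=\tfrac12(\|\psi\|^2+\|\nabla\phi\|^2),\qquad
\cE_0=E_{fl}+\tfrac12(\|u_t\|^2+a(u,u)),\qquad \cE=\cE_0+\Pi(u).
\]
In case (N), let $s=1/3$ and let $\Ex$ be extension by zero. In case (KJ), let $s=1/2$ and let $\Ex$ be an extension operator that is bounded on $L^2$ and on $H^1$. In both cases $\Ex:H^1(\Om)\to H^s(\R^2)$ is bounded. The energy relation will be
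\begin{equation}\label{energy}
\cE(t)+U\int_0^t\langle\ga\psi,\Ex u_x\rangle+\int_0^t\langle f_1(u),u_t\rangle\le\cE(0).
\end{equation}

\subsection{Definitions of Solutions}
For fields $q=(\psi,\bv)\in X=L^2(\R^3_+)^4$ put
\[
Lq=({\rm div}\,\bv-U\psi_x,\ \nabla\psi-U\bv_x),\qquad \cH=\{q\in X:Lq\in X\},
\]
and give $\cH$ the graph norm. With $q=(\psi,\nabla\phi)$, the flow equations read $q_t=Lq$. If $q\in\cH$, then $\pd_z\psi,\pd_zv_3\in L^2(0,\infty;H^{-1}(\R^2))$. Hence the traces $\ga\psi,\ga v_3\in H^{-1/2}(\R^2)$ exist and depend continuously on $q$.

Let $\cH_0$ be the closure in $\cH$ of the smooth fields with bounded support such that $\ga\psi\in C_c^\infty(\Sigma)$ and $\ga v_3\in C_c^\infty(\R^2\setminus\overline\Sigma)$. For $g\in H^{1/2}(\R^2)$ put $\ell g=(0,0,0,\tilde g)$, where $g\mapsto\tilde g\in H^1(\R^3_+)$ is a bounded right inverse of $\ga$.

We say that $q\in\cH$ \emph{has downwash} $g\in H^s(\R^2)$ if $\ga v_3=g$ on $\Sigma$, $\ga\psi=0$ off $\overline\Sigma$, and, in case (KJ), the \emph{Kutta condition} holds:
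\begin{equation}\label{kutta}
\chi(q-\ell g)\in\cH_0\quad\text{for all }\chi\in\cC_{\rm tr}.
\end{equation}
Thus, near the trailing edge, $q$ is a limit of regular fields whose pressure vanishes at that edge. By \eqref{H1} below, \eqref{kutta} is automatic wherever $q$ is $H^1$, and it depends only on $q$ and $g|_\Om$.

\medskip\noindent{\bf Solutions.}
A \emph{solution} is a weakly continuous map $\by=(\phi,\psi;u,u_t):[0,T]\to Y$, with $\psi=D\phi$, such that for every $t$:
\begin{enumerate}
\item[(i)] with $q=(\psi,\nabla\phi)$ and $h=\Ex(u_t+Uu_x)$, the field $Q(t)=\int_0^tq$ satisfies $LQ(t)=q(t)-q(0)$ and has downwash $\int_0^th=\Ex\big(u(t)-u(0)+U\int_0^tu_x\big)$;
\item[(ii)] $\displaystyle\langle u_t(t)-u_t(0),w\rangle+\int_0^t\big(a(u,w)+\langle f(u),w\rangle\big)=\int_0^t\langle\ga\psi,\Ex w\rangle$ for all $w\in W$.
\end{enumerate}
Here $\ga\psi=D\ga\phi$, which lies in $L^2(0,T;H^{-s}(\R^2))$ by (i) and Lemma \ref{trace}. In case (KJ) it is supported in $\overline\Om$, so the choice of $\Ex$ is immaterial. A solution is \emph{strong} if $\by\in W^{1,1}(0,T;Y)$.

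\subsection{Description of Past Results}
For clamped plates in case (N), well-posedness with rotational inertia is due to Boutet de Monvel and Chueshov; see \cite[Chapter 6]{CL}. Without rotational inertia, the subsonic semigroup was constructed in \cite{W}. The result closest to ours is that of Chueshov, Lasiecka and Webster \cite{CLW}, for smooth clamped plates and $U\neq1$. From them we take the variable $\psi$, the energy relation, and the idea of controlling its indefinite term by hidden trace regularity.

For (KJ), Balakrishnan \cite{Bal} studied two-dimensional flows through the Possio equation. Lasiecka and Webster \cite{LW} considered a clamped plate with $U<1$. Their theorem assumes a trace estimate, which they verify for two-dimensional flows. Deliyianni, Lasiecka and Webster \cite{DLW} recently treated a cantilevered beam in a two-dimensional subsonic flow, with a quasilinear beam model that we do not cover. We know of no earlier finite energy theorem for (KJ) with $U\ge1$, or of an unconditional one in three dimensions.

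Our tools also have precedents. Losses of $1/3$ of a derivative are familiar from the sharp Neumann trace theory of Lasiecka--Triggiani and Tataru \cite{LT,Tat}, and we claim no novelty for this exponent. One-sided translations are classical for dissipative and mixed boundary problems \cite{LP,Sav}. The positivity behind Lemma \ref{rellich} is related to Ha-Duong's coercivity for flat screens \cite{HD}.

\subsection{Statement of Main Results}
In both theorems $U\ge0$ is arbitrary, $\Om$ is a bounded Lipschitz domain, Assumption \ref{as} holds, and the flow condition is (N) or (KJ).

\begin{theorem}[{\bf Linear}]\label{lin}
Let $f=0$. There is a $C_0$-semigroup $T_t$ on $Y$ whose trajectories are solutions.

In case {\rm(N)}, and in case {\rm(KJ)} under Assumption \ref{geo}, every solution is a trajectory of $T_t$. The domain of the generator is then
\[
Y_1=\left\{(\phi,\psi;u,u_1)\in Y\ \left|\
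\begin{array}{l}
\psi-U\phi_x\in H^1(\R^3_+),\quad u_1\in W,\\
(\psi,\nabla\phi)\in\cH\text{ has downwash }\Ex(u_1+Uu_x),\quad\ga\psi\in H^{-s},\\
w\mapsto a(u,w)-\langle\ga\psi,\Ex w\rangle\text{ is $L^2$-bounded on }W
\end{array}\right.\right\}.
\]
\end{theorem}

\begin{theorem}[{\bf Nonlinear}]\label{nonlin}
There is a continuous semigroup $S_t$ on $Y$ whose trajectories are solutions in $C([0,\infty);Y)$. It is Lipschitz on bounded sets, uniformly for bounded $t$. Its trajectories satisfy \eqref{energy}, with equality in case {\rm(N)}.

In case {\rm(N)}, and in case {\rm(KJ)} under Assumption \ref{geo}, the solution with given initial state is unique. It is strong if that state lies in $Y_1$.
\end{theorem}

Case (N) with $W=H^2_0(\Om)$, $\Om$ smooth and $U\ne1$ is the setting of \cite{CLW}. The theorems also cover, for example, a rectangular von Karman cantilever with its wake, at every speed.

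\begin{remark}
Outside Assumption \ref{geo}, we prove existence of a semigroup for (KJ) but do not prove uniqueness in general. The remaining cases include nonconvex planforms with tips when $0<U<1$, and pointed tips when $U\ge1$.
\end{remark}

\begin{remark}
An edge condition such as \eqref{kutta} is necessary. Let $0<U<1$, $\Om=(0,1)^2$ and $\lambda>0$. Put $G=\chi(x)e^{-\lambda x/U}\Phi(y,z)$, where $\chi$ is smooth, $\chi=0$ for $x<1/3$, $\chi=1$ for $x>2/3$, and $\Phi\in C_c^\infty((0,1)\times\R)$ has nonzero trace. Let $V$ be the space of $H^1$ functions with trace supported in $\overline\Om$. By the Lax--Milgram lemma there is $\phi\in G+V$ with
\[
(\nabla\phi,\nabla p)-U^2(\phi_x,p_x)+(\lambda^2\phi+2\lambda U\phi_x,p)=0\qquad(p\in V).
\]
Then $e^{\lambda t}\phi\ne0$ is a finite energy flow with $\pd_z\phi=0$ on $\Om$ and $\psi=0$ off $\overline\Om$. Since $\lambda$ is arbitrary, these two conditions, read as identities of distributions on open sets, do not define a generator. Our formulation therefore differs from those of \cite{LW,DLW}, whose operator domains list no separate edge condition. We do not use their generation results.
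\end{remark}

\subsection{Proof Strategy}
\begin{enumerate}
\item Every finite energy flow has $\ga\psi\in L^2(H^{-1/2})$, whatever its boundary condition. If its Neumann trace is in $L^2$, a convexity argument in $z$ gives $L^2(H^{-1/3})$. This is enough to handle a jump in the downwash.
\item Leading edges can only absorb energy, and trailing edges can only produce it. The Kutta condition forbids the production, and we obtain an $m$-dissipative flow operator.
\item Uniqueness requires that tips produce no energy. For $U\ge1$ this follows from causality in $x$ and a removable singularity lemma. For $U<1$ it follows from a Dirichlet growth estimate.
\item We attach the plate by a Galerkin argument and add $f$ as a locally Lipschitz perturbation.
\end{enumerate}

\section{Abstract Setup}
\subsection{Operators and Spaces}
On $\cH$ define the symmetric form $\beta(q,q')=(Lq,q')+(q,Lq')$. Mollification in $(x,y)$ gives Green's formula
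\begin{equation}\label{green}
\beta(q,q')=-\langle\ga v_3,\ga\psi'\rangle-\langle\ga\psi,\ga v_3'\rangle\qquad(q\in\cH,\ q'=(\psi',\bv')\in H^1).
\end{equation}
For a Lipschitz open set $S\subset\R^2$, define $\cH_0(S)$ as above with $S$ in place of $\Sigma$, and put
\[
\cH_1(S)=\{q\in\cH:\ \ga v_3=0\text{ on }S,\ \supp\ga\psi\subset\overline S\},\qquad
V_S=\{p\in H^1(\R^3_+):\supp\ga p\subset\overline S\}.
\]
We write $\cH_1=\cH_1(\Sigma)$. By \eqref{green}, $L|_{\cH_0(S)}$ is closed and skew-symmetric, with adjoint $-L|_{\cH_1(S)}$. Consequently
\begin{equation}\label{null}
\cH_0(S)=\{q\in\cH_1(S):\ \beta(q,q')=0\text{ for all }q'\in\cH_1(S)\}.
\end{equation}
By von Neumann's formula, each $q\in\cH_1(S)$ is a sum $q_0+q_++q_-$ with $q_0\in\cH_0(S)$, $q_\pm\in\cH_1(S)$ and $Lq_\pm=\pm q_\pm$. Then
\begin{equation}\label{vn}
\beta(q,q)=2\|q_+\|^2-2\|q_-\|^2.
\end{equation}
An $H^{1/2}(\R^2)$ function supported in $\overline S$ is an $H^{1/2}$ limit of functions in $C_c^\infty(S)$ \cite[Theorem 3.29]{McL}. The same holds for $\R^2\setminus\overline S$. So \eqref{green} and \eqref{null} give
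\begin{equation}\label{H1}
H^1(\R^3_+)^4\cap\cH_1(S)\subset\cH_0(S).
\end{equation}
The reflection $q\mapsto(-\psi,-v_1,v_2,v_3)(-x,y,z)$ anticommutes with $L$. It reverses the sign of $\beta$ and exchanges leading and trailing points.

\subsection{Localization}
Let $\chi$ be smooth and bounded together with its derivatives. Multiplication by $\chi$ preserves $\cH$, $\cH_0(S)$ and $\cH_1(S)$. It maps $\cH_1(S)$ into $\cH_1(S')$ if $S$ and $S'$ coincide near $\supp\chi\cap\R^2$. The commutator $[L,\chi]$ is multiplication by a symmetric matrix, and
\begin{equation}\label{comm}
\beta(\chi q,q')=\beta(q,\chi q'),\qquad
\tfrac12\beta(\chi q,\chi q)=(\chi^2Lq,q)+\int\chi\big(2\psi\,\bv\cdot\nabla\chi-U\chi_x|q|^2\big).
\end{equation}
Call $q\in\cH$ \emph{passive} at $P\in\R^2$ if $\beta(\chi q,\chi q)\le0$ for all $\chi$ supported in some neighborhood of $P$. Call it \emph{neutral} at $P$ if equality holds for all such $\chi$. Then
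\begin{equation}\label{loc}
q\text{ passive at all points of }\supp\chi\cap\R^2\quad\Longrightarrow\quad\beta(\chi q,\chi q)\le0,
\end{equation}
and likewise with the inequalities reversed. Indeed, cutoffs at infinity converge in $\cH$, so we may take $\supp\chi$ compact. The quantity $\beta(\chi q,\chi q)=\beta(\chi^2q,q)$ is additive in $\chi^2$, and it vanishes if $\supp\chi$ misses the plane. A partition of unity $\sum\theta_j^2=1$ now gives \eqref{loc}.

\section{Proof of Main Results}
\subsection{Hidden Regularity of $\ga\psi$}

\begin{lemma}[{\bf Traces}]\label{trace}
Let $(\phi,\psi)\in L^\infty(0,T;H^1\times L^2)$ satisfy $D\phi=\psi$ and $D\psi=\Delta\phi$ in $\R^3_+$. Then
\begin{equation}\label{t1}
\int_0^T\|\ga\psi\|^2_{H^{-1/2}(\R^2)}\le C(1+T)\sup_{[0,T]}E_{fl}.
\end{equation}
If moreover $\pd_z\phi|_{z=0}=h\in L^2((0,T)\times\R^2)$, then
\begin{equation}\label{t2}
\int_0^T\|\ga\psi\|^2_{H^{-1/3}(\R^2)}\le C(1+T)\sup_{[0,T]}E_{fl}+C\int_0^T\|h\|^2.
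\end{equation}
\end{lemma}

\begin{proof}
By mollification in $t$, it suffices to treat $\phi\in C^\infty(I;H^1)$ on an interval $I=[t_0,t_1]\subset(0,T)$. Fix $\mu$ and put $k=|\mu|$. The function $\eta(t,z)=e^{iU\mu_1t}\hat\phi(t,\mu,z)$ satisfies $|\eta_t|=|\hat\psi|$ and
\[
\eta_{tt}=\eta_{zz}-k^2\eta .
\]
For almost every $\mu$ it is therefore smooth in $t$ with values in $H^2(0,\infty)$. Set
\[
e(t)=\int_0^\infty\big(|\eta_t|^2+|\eta_z|^2+k^2|\eta|^2\big)dz,\quad
M=e(t_0)+e(t_1)+\int_Ie\,dt,\quad N(z)=\int_I|\eta|^2dt.
\]
By Plancherel's theorem, $\int M\,d\mu\le C(1+T)\sup E_{fl}$. Integrating the identity
\[
\pd_t\,2\re(\eta_t\bar\eta_z)=\pd_z(|\eta_t|^2+|\eta_z|^2-k^2|\eta|^2)
\]
over $I\times(z,\infty)$ gives
\begin{equation}\label{mom}
\Big|\int_I(|\eta_t|^2+|\eta_z|^2)(t,z)\,dt-k^2N(z)\Big|\le M\qquad(z\ge0).
\end{equation}
Since $|\eta(t,0)|^2\le2\|\eta\|\|\eta_z\|$, we have $k^2N(0)\le kM$. Thus $\int_I|\eta_t(t,0)|^2dt\le(1+k)M$, which proves \eqref{t1}.

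For \eqref{t2} we may assume $k\ge1$. The equation and \eqref{mom} show that $N$ is almost convex:
\[
N''(z)=2\int_I\big(|\eta_z|^2+k^2|\eta|^2-|\eta_t|^2\big)dt+2\re(\eta_t\bar\eta)\Big|_{t_0}^{t_1}\ge-2M-m(z).
\]
Here $m=2|\eta_t\eta|(t_0)+2|\eta_t\eta|(t_1)$, so $\int_0^\infty m\,dz\le M/k$. With $H=\int_I|\hat h|^2dt$ we have $|N'(0)|\le2\sqrt{N(0)H}$. Taylor's formula gives
\[
N(z)\ge\tfrac12N(0)-(2H+M)z^2-Mz/k .
\]
Average over $0<z<k^{-2/3}$ and use $\int_0^\infty N\,dz\le M/k^2$. This yields $N(0)\le Ck^{-4/3}(M+H)$. By \eqref{mom}, $\int_I|\eta_t(t,0)|^2dt\le Ck^{2/3}(M+H)$, and \eqref{t2} follows.
\end{proof}

\subsection{Generation of the Flow Dynamics}
\subsubsection{Dissipativity}
For $\zeta,p\in H^1(\R^3_+)$ put
\[
J\zeta=(\zeta+U\zeta_x,\nabla\zeta),\qquad F_\zeta=U^2\zeta_{xx}-\Delta\zeta,\qquad
B(\zeta,p)=(\nabla\zeta,\nabla p)-U^2(\zeta_x,p_x).
\]
Then $LJ\zeta=(-F_\zeta-U\zeta_x,\nabla\zeta)$. Suppose $J\zeta\in\cH_1(S)$. Then $F_\zeta\in L^2$, and $\beta(J\zeta,(p,0))=0$ for $p\in V_S$ by \eqref{H1}. Written out, this says
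\begin{equation}\label{weak}
B(\zeta,p)=(F_\zeta,p)\qquad(p\in V_S).
\end{equation}
If also $\zeta\in V_S$, the choice $p=\zeta$ gives
\begin{equation}\label{bJ}
\beta(J\zeta,J\zeta)=-2U(F_\zeta,\zeta_x).
\end{equation}
The form $B$ is indefinite for $U>1$. The next lemma holds because its negative part is of lower order on solutions.

\begin{lemma}[{\bf One-Sided Rellich Inequality}]\label{rellich}
Let $\zeta\in V_S$, $J\zeta\in\cH_1(S)$ and $e\in\R^2$. If $\zeta(\cdot-te)\in V_S$ for all small $t>0$, then $(F_\zeta,e\cdot\nabla\zeta)\ge0$.
\end{lemma}

\begin{proof}
Write $F=F_\zeta$ and $d_t=\zeta-\zeta(\cdot-te)$. Translation invariance of $B$ and \eqref{weak} give $B(d_t,d_t)=2B(\zeta,d_t)=2(F,d_t)$. Hence
\begin{equation}\label{lim}
2(F,e\cdot\nabla\zeta)=\lim_{t\downarrow0}\int\frac{|1-\exp(-it\,e\cdot\mu)|^2}{t}\,b_\mu\,d\mu,\qquad
b_\mu=\|\hat\zeta_z\|^2+\sigma\|\hat\zeta\|^2 .
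\end{equation}
Here $\sigma=|\mu|^2-U^2\mu_1^2$, the norms are in $L^2(0,\infty)$, and $-\hat\zeta_{zz}+\sigma\hat\zeta=\hat F$.

We claim that $b_\mu\ge-2\|\hat F\|\|\hat\zeta\|$. Suppose $b_\mu<0$. Then $\sigma=-k^2$ with $k>0$, and $\|\hat\zeta_z\|\le k\|\hat\zeta\|$. Multiplying the equation by $\overline{\hat\zeta_z}$ and integrating gives
\[
k|\hat\zeta_z(0)||\hat\zeta(0)|\le\tfrac12\big(|\hat\zeta_z(0)|^2+k^2|\hat\zeta(0)|^2\big)\le\|\hat F\|\|\hat\zeta_z\|\le k\|\hat F\|\|\hat\zeta\|.
\]
Multiplying instead by $\overline{\hat\zeta}$ gives $|b_\mu|\le\|\hat F\|\|\hat\zeta\|+|\hat\zeta_z(0)||\hat\zeta(0)|$. The claim follows.

The factor multiplying $b_\mu$ in \eqref{lim} lies between $0$ and $2|e||\mu|$, and it tends to $0$ pointwise. Since $|\mu|\|\hat F\|\|\hat\zeta\|$ is integrable, the negative part of $b_\mu$ contributes nothing in the limit.
\end{proof}

Let $R=(1+U\pd_x)^{-1}$, that is, $Rp=\int_0^\infty e^{-t}p(\cdot-Ute_1)\,dt$. If $q=(\psi,\bv)\in\cH$ and $Lq=q$, then $(1+U\pd_x)\bv=\nabla\psi$. Therefore
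\begin{equation}\label{pot}
q=J\phi,\qquad\phi=R\psi\in H^1(\R^3_+),\qquad F_\phi=-\phi-2U\phi_x .
\end{equation}

\begin{lemma}[{\bf Sign of an Edge}]\label{sign}
If $S+te_1\subset S$ for all $t\ge0$, then $\beta(q,q)\le0$ on $\cH_1(S)$. If the inclusion holds for all $t\le0$, then $\beta(q,q)\ge0$ on $\cH_1(S)$.
\end{lemma}

\begin{proof}
In the first case let $q\in\cH_1(S)$ satisfy $Lq=q$. The operator $R$ moves supports only downstream, so $\phi\in V_S$ in \eqref{pot}. By \eqref{bJ} and Lemma \ref{rellich} with $e=e_1$,
\[
2\|q\|^2=\beta(q,q)=-2U(F_\phi,\phi_x)\le0.
\]
So $q=0$, and \eqref{vn} gives the assertion. The second case follows by reflection.
\end{proof}

\subsubsection{Maximality}
Let $\cK=\{q\in\cH_1:\chi q\in\cH_0\text{ for all }\chi\in\cC_{\rm tr}\}$. We use Phillips' extension theorem \cite[Section IV.4]{SF}: if $A_1,A_2$ are densely defined dissipative operators in a Hilbert space and $A_1\subset A_2^*$, then there is an $m$-dissipative operator $A$ with $A_1\subset A\subset A_2^*$.

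\begin{proposition}\label{gen}
There is an $m$-dissipative restriction $\bK$ of $L$ with $\cH_0\subset\cD(\bK)\subset\cK$. In case {\rm(N)}, $\cH_0=\cH_1$ and $\bK$ is skew-adjoint.
\end{proposition}

\begin{proof}
Put $\cD_{\rm le}=\cH_0+\{\chi q:\chi\in\cC_{\rm le},\ q\in\cH_1\}$, and define $\cD_{\rm tr}$ similarly. These are linear spaces, since for any two cutoffs of one class there is a third that equals $1$ on both supports. By Lemma \ref{sign}, \eqref{null} and \eqref{loc}, $\beta\le0$ on $\cD_{\rm le}$ and $\beta\ge0$ on $\cD_{\rm tr}$.

If $\theta\in\cC_{\rm le}\cap\cC_{\rm tr}$, polarization gives $\beta(\theta q,\theta q')=0$ for $q,q'\in\cH_1$. Given $\chi\in\cC_{\rm le}$ and $\chi'\in\cC_{\rm tr}$, choose such a $\theta$ equal to $1$ on $\supp\chi\chi'$. Then
\[
\beta(\chi q,\chi'q')=\beta(\theta\chi\chi'q,\theta q')=0 .
\]
Thus $A_1=L|_{\cD_{\rm le}}$ and $A_2=-L|_{\cD_{\rm tr}}$ are dissipative, and $A_1\subset A_2^*$. By \eqref{null} and \eqref{comm}, $A_2^*=L|_\cK$, so Phillips' theorem gives $\bK$. In case (N), both parts of Lemma \ref{sign} apply to $S=\R^2$, so $\beta=0$ on $\cH_1$.
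\end{proof}

\subsubsection{Removal of the Tips}
Let $\theta_\delta(\mathbf x)=\theta(\mathbf x/\delta)$, where $\theta$ is smooth, radial, supported in the unit ball and equal to $1$ near $0$.

\begin{lemma}\label{atom}
Let $S=\{y>b(x)\}$, where $b\in C^{1,1}(\R)$ is monotone and $b(0)=b'(0)=0$. If $q\in\cH_1(S)$ is neutral at every point other than $0$, then $q\in\cH_0(S)$.
\end{lemma}

\begin{proof}
By reflection we may assume that $b$ is nonincreasing. Then $\beta\le0$ on $\cH_1(S)$, so $\beta$ satisfies the Cauchy--Schwarz inequality there. By \eqref{loc}, the quadratic form $\beta$ vanishes at $(1-\theta_\delta)q$. Hence for $q'\in\cH_1(S)$
\[
|\beta(q,q')|^2=|\beta(q,\theta_\delta q')|^2\le|\beta(q,q)|\,|\beta(\theta_\delta q',\theta_\delta q')| .
\]
By \eqref{null}, it suffices to show that the last factor tends to $0$ with $\delta$ for a dense set of $q'$.

The operator $L|_{\cH_1(S)}$ is closed and dissipative, and so is its adjoint. Thus $1-L:\cH_1(S)\to X$ is an isomorphism. It follows that the fields $q'=(\psi',\bv')$ for which $(1-L)q'$ vanishes in some layer $0<z<z_0$ are dense. For such a field, $\zeta=R\psi'$ lies in $V_S$. As in \eqref{pot}, $q'=J\zeta$ and $F_\zeta=-\zeta-2U\zeta_x$ in the layer.

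For $\delta<z_0$ put $\zeta_\delta=\theta_\delta\zeta$. Since $\pd_z\theta_\delta=0$ on the plane, \eqref{H1} gives
\[
J\zeta_\delta-\theta_\delta q'=\zeta\,(U\pd_x\theta_\delta,\nabla\theta_\delta)\in\cH_0(S).
\]
So $J\zeta_\delta\in\cH_1(S)$, and by \eqref{bJ}, $\beta(\theta_\delta q',\theta_\delta q')=-2U(F_{\zeta_\delta},\pd_x\zeta_\delta)$. The product rule and Hardy's inequality give
\[
\|\nabla\zeta_\delta\|+\delta\|F_{\zeta_\delta}\|\le C\varepsilon_\delta,\qquad
\varepsilon_\delta=\big\||\nabla\zeta|+|\zeta|/|\mathbf x|\big\|_{L^2(B_\delta)}\to0 .
\]
Since $|b'|\le C_1\delta$ on $(-2\delta,2\delta)$, Lemma \ref{rellich} applies to $\zeta_\delta$ both with $e=(1,0)$ and with $e=(-1,C_1\delta)$. Therefore
\[
0\le(F_{\zeta_\delta},\pd_x\zeta_\delta)\le C_1\delta\,(F_{\zeta_\delta},\pd_y\zeta_\delta)\le C\varepsilon_\delta^2\to0.\qedhere
\]
\end{proof}

\begin{proposition}\label{tips}
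In case {\rm(KJ)}, Assumption \ref{geo} implies $\cD(\bK)=\cK$.
\end{proposition}

\begin{proof}
Since $1-\bK$ is onto, it suffices to show that $q\in\cK$ and $Lq=q$ force $q=0$. Such a field is passive at leading points by Lemma \ref{sign}, and neutral at trailing points by the definition of $\cK$. If it is passive everywhere, then $2\|q\|^2=\beta(q,q)\le0$ by \eqref{loc}. This settles (G1).

\smallskip\noindent{\bf Case (G2).}
Every tip is an endpoint of one of the arcs, and the tangent there is parallel to $e_1$. Suppose $q$ fails to be passive at some tips. Move one with the smallest abscissa to the origin.

Let $\chi=\chi(x)\ge0$ be nonincreasing and supported in $x<0$. Since $2\psi v_1\le U|q|^2$, \eqref{comm} and \eqref{loc} give
\[
2\|\chi q\|^2\le\beta(\chi q,\chi q)\le0 .
\]
Hence $q=0$ for $x<0$.

After a reflection in $y$ if necessary, $\Om=\{y>b(x)\}$ near $0$, with $b(0)=b'(0)=0$. Choose a monotone $\tilde b\in C^{1,1}(\R)$ that vanishes for $x\le0$ and equals $b$ for small $x>0$. Put $S=\{y>\tilde b(x)\}$. The traces of $q$ are supported in $x\ge0$, so $\chi q\in\cH_1(S)$ for every $\chi$ supported near $0$.

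If $\tilde b$ is nonincreasing, then $\beta(\chi q,\chi q)\le0$ by Lemma \ref{sign}. If $\tilde b$ is nondecreasing, all nearby points $P\ne0$ with $x\ge0$ are trailing points. Then $\chi q$ is neutral away from $0$, and $\beta(\chi q,\chi q)=0$ by Lemma \ref{atom}. In both cases $q$ is passive at $0$, a contradiction.

\smallskip\noindent{\bf Case (G3).}
Write $q=J\phi$ as in \eqref{pot}. If $U=0$, then $\phi=\psi\in V_\Om$ and \eqref{bJ} gives $q=0$. Let $0<U<1$. A boundary point that lies on a nondegenerate chord of $\overline\Om$ parallel to $e_1$ is leading or trailing, with $S=\Om\pm[0,\infty)e_1$. So there are at most two tips, at extreme values of $y$. We claim that at each tip $P$
\begin{equation}\label{morrey}
\int_{P+B_\delta}|q|^2=o(\delta).
\end{equation}
Granting this, take $\chi=1-\sum_P\theta_\delta(\cdot-P)$ in \eqref{comm} and \eqref{loc}. We get $\|\chi q\|^2\le o(1)$, so $q=0$.

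To prove \eqref{morrey}, let $P=0$ and $\Om\subset\{y>0\}$. We first subtract the wake. Off $\overline\Om$ we have $(1+U\pd_x)\ga\phi=0$, and $\ga\phi\in L^2$. Hence $\ga\phi=e^{-x/U}g(y)$ downstream of $\Om$, for some function $g$, and $\ga\phi=0$ on the rest of $\R^2\setminus\Om$.

Choose $x_0$ to the right of $\overline\Om$ such that $\Phi(y,z)=e^{x_0/U}\phi(x_0,y,z)$ is in $H^1(\R\times\R_+)$ with trace $g$, extended by zero. Almost every such $x_0$ will do. This trace vanishes for $y<0$, so Poincar\'e's inequality on semicircles gives $\Phi/\rho\in L^2$, where $\rho=(y^2+z^2)^{1/2}$.

By convexity, $\Om$ contains a truncated sector with vertex $0$ whose sides lie in $y>0$. Let $\vartheta$ be smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $0$. On the half-plane $\{z=0,\ y>0\}$, take it equal to $1$ downstream of the sector and to $0$ upstream of it. Put $G=\vartheta e^{-x/U}\Phi$. Near $0$, the trace of $\omega=\phi-G$ vanishes off $\Om$, and
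\[
A(r):=\int_{B_r}|\nabla G|^2\le Cr\int_{\rho<r}\big(|\nabla\Phi|^2+\Phi^2/\rho^2\big)\,dy\,dz=o(r).
\]

We now use Morrey's Dirichlet growth argument. Rescale $x$ so that $B$ becomes a multiple of the Dirichlet form. This affects neither $A(r)=o(r)$ nor \eqref{morrey}. On the hemisphere $\mathbb S_r$ bounding $B_r$, the function $\omega$ vanishes on the half-equator $y<0$. The corresponding mixed problem on $\mathbb S_1$ has first eigenvalue $3/4$, with positive eigenfunction $\re\sqrt{y+iz}$. Thus
\[
\int_{\mathbb S_r}\omega^2\le\tfrac43r^2\int_{\mathbb S_r}|\nabla_{\rm tan}\omega|^2 .
\]
Put $I(r)=\int_{B_r}|\nabla\omega|^2$. Test \eqref{weak} for $\phi$ with $\omega$ times radial cutoffs. For almost every small $r$,
\begin{align*}
I&=\int_{\mathbb S_r}\omega\,\pd_r(\omega+G)-\int_{B_r}\nabla G\cdot\nabla\omega+\int_{B_r}F_\phi\,\omega\\
&\le\frac r{\sqrt3}I'+Cr\sqrt{I'A'}+\sqrt{IA}+Cr\sqrt I .
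\end{align*}
Since $1/\sqrt3<2/3$, it follows that $I\le\frac23rI'+C(rA'+A+r^2)$. Equivalently,
\[
(r^{-3/2}I)'\ge-Cr^{-5/2}(rA'+A+r^2).
\]
Integrate from $\delta$ to a fixed $r_0$, treating the term with $A'$ by parts:
\[
\delta^{-3/2}I(\delta)\le C+C\int_\delta^{r_0}r^{-5/2}A(r)\,dr=o(\delta^{-1/2}).
\]
So $\int_{B_\delta}|\nabla\phi|^2=o(\delta)$. Hardy's inequality gives $\int_{B_\delta}\phi^2=O(\delta^2)$, and \eqref{morrey} follows.
\end{proof}

\subsection{Flows with Prescribed Downwash}
Fix $\bK$ as in Proposition \ref{gen}. Let $\cG$ be the closed subspace of pairs $(q,g)\in\cH\times H^s(\R^2)$ such that $\ga v_3=g$ in case (N), or $q-\ell g\in\cD(\bK)$ in case (KJ). If $(q,g)\in\cG$, then $q$ has downwash $g$.

Call a solution a \emph{$\bK$-solution} if $(Q(t),\int_0^th)\in\cG$ for all $t$. In case (N) every solution is a $\bK$-solution. By Proposition \ref{tips}, the same is true in case (KJ) under Assumption \ref{geo}. It therefore remains to prove well-posedness in the class of $\bK$-solutions.

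\begin{proposition}\label{flow}
Let $(\phi_0,\psi_0)\in H^1\times L^2$ and $h\in L^2(0,T;H^s)$. There is exactly one weakly continuous $(\phi,\psi):[0,T]\to H^1\times L^2$ with these initial data such that $\psi=D\phi$ and, for all $t$,
\[
LQ(t)=q(t)-q(0),\qquad\Big(Q(t),\int_0^th\Big)\in\cG .
\]
Here $q=(\psi,\nabla\phi)$ and $Q(t)=\int_0^tq$. For $t\le T$,
\begin{gather}
E_{fl}(t)\le E_{fl}(0)-\int_0^t\langle\ga\psi,h\rangle,\quad\text{with equality in case {\rm(N)}},\label{fe}\\
\sup_{[0,t]}E_{fl}+\int_0^t\|\ga\psi\|_{H^{-s}}^2\le C_T\Big(E_{fl}(0)+\int_0^t\|h\|_{H^s}^2\Big).\label{fb}
\end{gather}
\end{proposition}

\begin{proof}
For the difference of two such flows, $Q$ is Lipschitz, $Q'=\bK Q$ and $Q(0)=0$. Dissipativity gives $Q=0$, which proves uniqueness.

For existence, first let $h\in C_c^\infty(0,T;H^{1/2})$. Put $q=(\psi,\bv)=q^0+\ell h$, where $q^0$ is the mild solution of
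\[
q^0_t=\bK q^0+L\ell h-\ell h_t,\qquad q^0(0)=(\psi_0,\nabla\phi_0).
\]
Define $\phi$ by $D\phi=\psi$, $\phi(0)=\phi_0$. Then $D\nabla\phi=\nabla\psi=D\bv$, with equal initial values, so $\nabla\phi=\bv$. This is the required flow.

If $q^0(0)\in\cD(\bK)$, then $q^0$ is a classical solution, and \eqref{green} gives
\[
\frac d{dt}E_{fl}=\tfrac12\beta(q,q)=(\bK q^0,q^0)-\langle\ga\psi,h\rangle .
\]
This proves \eqref{fe} for such data. Lemma \ref{trace} and Young's inequality then give \eqref{fb}.

These initial data are dense in $H^1\times L^2$: take the averages $t^{-1}\int_0^t(\phi,\psi)$ of the flow with $h=0$, and let $t\downarrow0$. The chosen functions $h$ are dense in $L^2(0,T;H^s)$. The general case follows from \eqref{fb}, the bound $\|\phi(t)\|\le\|\phi_0\|+\int_0^t\|\psi\|$, and the closedness of $\cG$.
\end{proof}

\subsection{Construction of the Linear Semigroup}
In this section $-f(u)$ is replaced by a given load $p\in L^2(0,T;L^2(\Om))$.

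\smallskip\noindent{\bf Step 1: A priori estimate.}
Call a $\bK$-solution \emph{regular} if $u_t\in L^2(0,T;W)$ and $u_{tt}\in L^2(0,T;L^2)$. Then $h\in L^2(0,T;H^s)$, so its flow is the one in Proposition \ref{flow}. Test the plate equation with $u_t$ and add \eqref{fe}:
\begin{equation}\label{le}
\cE_0(t)+U\int_0^t\langle\ga\psi,\Ex u_x\rangle\le\cE_0(0)+\int_0^t\langle p,u_t\rangle ,
\end{equation}
with equality in case (N).

Put $m(t)=\sup_{[0,t]}\|\by\|_Y^2$. In case (KJ) use \eqref{t1}. In case (N) use \eqref{t2} and $\|h\|\le C\|\by\|_Y$. Either way,
\begin{equation}\label{work}
\int_0^t\|\ga\psi\|^2_{H^{-s}}\le C_Tm(t),\qquad
\Big|\int_0^t\langle\ga\psi,\Ex u_x\rangle\Big|\le\varepsilon m(t)+C_{T,\varepsilon}\int_0^tm .
\end{equation}
Moreover $\frac d{dt}(\|\phi\|^2+\|u\|^2)\le Cm$, and $\cE_0+\|\phi\|^2+\|u\|^2$ is equivalent to $\|\by\|_Y^2$. Gronwall's inequality gives
\begin{equation}\label{apriori}
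m(T)\le C_T\Big(\|\by(0)\|_Y^2+\int_0^T\|p\|^2\Big).
\end{equation}

\smallskip\noindent{\bf Step 2: Uniqueness.}
Let $\by$ be a $\bK$-solution with zero data and zero load. Integrating (i) and (ii) in time shows that $\int_0^t\by$ is another one, and this one is regular. By \eqref{apriori} it vanishes, so $\by=0$.

\smallskip\noindent{\bf Step 3: Existence for $p=0$.}
Take increasing finite-dimensional spaces $W_n$ with dense union in $W$. Approximate the plate data in $W\times L^2$ by data in $W_n\times W_n$.

Given $u\in C^1([0,T];W_n)$, let $\psi$ come from Proposition \ref{flow} with $h=\Ex(u_t+Uu_x)$. Let $\tilde u$, with values in $W_n$, solve the ordinary differential equation (ii) for $w\in W_n$ with this pressure. By \eqref{fb}, differences satisfy
\[
\|(\tilde u,\tilde u_t)(t)\|^2\le C_{n,T}\int_0^t\|(u,u_t)\|^2 .
\]
So Picard iteration converges on $[0,T]$ and gives a Galerkin solution $\by^n$.

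Since $u^n_t$ is an allowed test function, Step 1 applies to $\by^n$. Thus $\by^n$ is bounded in $L^\infty(0,T;Y)$, and $\ga\psi^n$ is bounded in $L^2(0,T;H^{-s})$. By the equations, the pairings of $\by^n$ with a dense set of test functions are equicontinuous in $t$. A subsequence therefore converges weakly in $Y$, for every $t$, to a weakly continuous limit. Also $\ga\psi^n\rightharpoonup\ga\psi$. Since $\cG$ is weakly closed, the limit is a $\bK$-solution.

\smallskip\noindent{\bf Step 4: The semigroup.}
By Steps 2 and 3, $T_t\by(0)=\by(t)$ defines a weakly continuous semigroup of bounded operators. Every such semigroup is strongly continuous \cite[Theorem I.5.8]{EN}. Let $\bA$ be its generator. By Fubini's theorem in (i) and (ii), the $\bK$-solution with load $p$ is
\begin{equation}\label{duh}
\by(t)=T_t\by(0)+\int_0^tT_{t-r}(0,0;0,p(r))\,dr .
\end{equation}
If $\by(0)\in\cD(\bA)$ and $p\in C^1([0,T];L^2)$, then $\by\in C^1([0,T];Y)$, so $\by$ is regular. By density, and the first bound in \eqref{work} applied to differences, \eqref{le} holds for all $\bK$-solutions.

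It remains to identify $\cD(\bA)$ when all solutions are $\bK$-solutions. Let $\mathbb B$ be the operator that \eqref{sys} defines on $Y_1$. For $\by(0)\in\cD(\bA)$, both $\by$ and $\by_t$ are solutions, so $\ga\psi\in H^1(0,T;H^{-s})$. Differentiating (i) and (ii) at $t=0$ gives $\bA\subset\mathbb B$. If $\mathbb B\by_0=\lambda\by_0$, then $e^{\lambda t}\by_0$ is a solution. So $\lambda-\mathbb B$ is injective when $\lambda$ exceeds the growth bound of $T_t$. Since $\lambda-\bA$ is onto, $\bA=\mathbb B$. Theorem \ref{lin} is proved.

\subsection{Nonlinear Semigroup and Proof of Theorem \ref{nonlin}}
By the previous section, the $\bK$-solutions of the nonlinear problem are exactly the solutions of \eqref{duh} with $p=-f(u)$. This is a locally Lipschitz perturbation of a $C_0$-semigroup on a Hilbert space. By \cite[Theorems 6.1.4 and 6.1.6]{Pazy}, there is a unique maximal solution. It is continuous in $Y$, it is strong for data in $\cD(\bA)$, and it is global unless its norm blows up.

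Since $u\in C([0,T];W)\cap C^1([0,T];L^2)$ and $\Pi':W\to L^2$ is continuous, mollification in time gives
\[
\int_0^t\langle\Pi'(u),u_t\rangle=\Pi(u(t))-\Pi(u(0)).
\]
Thus \eqref{le} becomes \eqref{energy}. By Assumption \ref{as}, $\cE\ge(1-2c_0)\cE_0-C$. Together with \eqref{work} and the growth bound on $f_1$, this yields
\[
m(t)\le C_T\Big(1+|\cE(0)|+m(0)+\int_0^tm\Big)
\]
for all $t\le T$ in the interval of existence. Hence solutions are global. They are bounded on $[0,T]$, uniformly for bounded data. Lipschitz dependence now follows from \eqref{duh} and Gronwall's inequality. This proves Theorem \ref{nonlin}.

\subsubsection{Verification of the Hypotheses}\label{verify}
{\sl Kirchhoff model.} The Lipschitz property follows from $H^2(\Om)\subset L^\infty(\Om)$. Take $f_1(u)=-cu$, with $c$ so large that a primitive of $f(r)+cr$ is bounded below.

{\sl Von Karman model.} The Lipschitz property follows from the sharp Airy estimate
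\[
\|\Delta^{-2}[u,w]\|_{W^{2,\infty}(\Om)}\le C\|u\|_{H^2}\|w\|_{H^2}\qquad(u,w\in H^2(\Om)),
\]
where $\Delta^{-2}$ is the clamped inverse; see \cite{FHLT} and \cite[Section 1.4]{CL}. We recall why it holds for rectangles as well as smooth domains. After extending $u$ and $w$ to $\R^2$, the bracket is a sum of Jacobians of $H^1$ maps. It therefore lies in the Hardy space \cite{CLMS}, which embeds in the Besov space $B^{-1}_{2,1}(\R^2)$ \cite{Jaw}. On smooth domains, and on rectangles by \cite{BR}, $\Delta^{-2}$ maps $H^{-2}$ to $H^2$ and $L^2$ to $H^4$. By real interpolation it maps $B^{-1}_{2,1}(\Om)$ to $B^3_{2,1}(\Om)\subset W^{2,\infty}(\Om)$.

Since $v(u)\in H^2_0(\Om)$, we have $\langle[u,v(u)],w\rangle=\langle[u,w],v(u)\rangle$ for all $u,w\in H^2(\Om)$. We may therefore take $\Pi(u)=\frac14\|\Delta v(u)\|^2\ge0$ and $f_1(u)=-[u,F_0]$, for any $W$.

{\sl Berger model.} The Lipschitz property is immediate. Take $\Pi(u)=\frac\kappa4\|\nabla u\|^4$ and $f_1(u)=\Gamma\Delta u$.

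\end{document}
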